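\documentclass[11pt,reqno]{amsart}
\usepackage{hyperref}
\usepackage{microtype}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{const}[thm]{Construction}

\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\defi}[1]{\emph{#1}}

\title{Eberhard's theorem for smooth toric threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which numbers of triangles, quadrilaterals, pentagons, heptagons,
and larger faces can occur in the orbit polytope of a smooth complete toric
threefold. Euler's relation is the only constraint. For projective threefolds,
or equivalently for $3$-dimensional Delzant polytopes, the only further
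constraint is Delaunay's theorem that some face has at most four sides, and
every possibility is realized by an iterated blow-up of projective space.
\end{abstract}
\maketitle

\section{Introduction}

In~\cite{eberhard}, Eberhard determined the possible face sizes of a simple
$3$-polytope, apart from the number of hexagons. If $p_k$ denotes the number of
faces with $k$ sides, then Euler's formula gives
\begin{equation}\label{eq:euler}
3p_3 + 2p_4 + p_5 = 12 + \sum_{k \geq 7} (k-6) p_k,
\end{equation}
and Eberhard's theorem says that every solution $(p_k)_{k \neq 6}$
of~(\ref{eq:euler}) comes from a simple polytope, for some value of~$p_6$
(see~\cite[Sec.~13.3]{grunbaum}). This paper solves the same problem for the
polytopes which come from smooth toric varieties.

The fan of a smooth complete toric threefold~$X$ is the cone over a
triangulation of the $2$-sphere, which is the dual complex of the toric
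boundary. We write $p_k(X)$ for the number of vertices of degree~$k$ in this
triangulation. Thus, $p_k(X)$ counts the $k$-gonal faces of the orbit polytope
of~$X$, and it also counts the torus-invariant surfaces in~$X$ of Picard
number $k-2$. These numbers satisfy~(\ref{eq:euler}), but Eberhard's theorem
does not carry over directly, because the unimodularity of a fan is a system of
Diophantine equations on its rays. In fact, Delaunay found an additional
constraint in the projective case: if $X$ is projective, then $p_3(X) + p_4(X)$
is positive~\cite{delaunay}. Our main theorem is that there are no others.

\begin{thm}\label{t:main}
Let $(p_k)$, for $k \geq 3$ and $k \neq 6$, be non-negative integers, all but
finitely many of them zero, which satisfy~\textup{(\ref{eq:euler})}.
\begin{enumerate}
\item[(i)] There exists a smooth complete toric threefold~$X$ with $p_k(X) =
p_k$ for all $k \neq 6$.
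\item[(ii)] There exists a projective such threefold if and only if $p_3 + p_4
> 0$. In that case, $X$ can be obtained from $\PP^3$ by successively blowing up
torus-invariant points and curves.
\end{enumerate}
In both parts, $p_6(X)$ can be taken to be arbitrarily large.
\end{thm}

In terms of polytopes, part~(ii) characterizes the face sizes, other than
hexagons, of $3$-dimensional Delzant polytopes, which are the moment polytopes
of compact symplectic toric $6$-manifolds. The ``only if'' direction of~(ii) is
Delaunay's theorem, for which Ayzenberg has given a second
proof~\cite{ayzenberg}, and our contribution is the two existence statements.

The question of which triangulations underlie smooth complete fans goes back to
the classification of toric threefolds of small Picard number by Miyake and Oda,
for which see~\cite[Sec.~1.7]{oda}. The closest earlier result is that of
Suyama, who realized every triangulation with at most $18$ vertices, along with
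those obtained from them by certain subdivisions~\cite{suyama}. There are also
versions of Eberhard's theorem for combinatorially defined classes of polytopes,
such as the Pogorelov polytopes in~\cite{bempp}. Together with the four color
theorem, these produce quasitoric manifolds, but they do not produce fans.

We do not settle the finer question, studied in~\cite{suyama}, of whether every
triangulation of the $2$-sphere underlies a smooth complete fan.
Theorem~\ref{t:main} shows that no obstruction to this can be expressed in terms
of the numbers $p_k$ with $k \neq 6$.

The proof builds a triangulation by repeatedly blowing up the curves in one
fixed invariant surface. The vertices adjacent to that surface are unfinished,
and we record how many edges each of them has yet to receive by orienting the
cycle which they form. A blow-up which leaves this record balanced turns a
source of the orientation into a sink. This is a familiar operation on acyclic
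orientations~\cite{pretzel}, and an instance of chip-firing~\cite{bls}.
Reversing a directed path moves a unit of degree from one vertex to another, and
it is in this way that we create vertices of prescribed degrees. The argument
does not use Eberhard's theorem, and so gives another proof of it.

The rest of the paper proceeds as follows. Section~\ref{s:fans} collects the
subdivisions which preserve smooth fans. In Section~\ref{s:tubes}, we introduce
tubes, which are the unfinished triangulations just described, and show how to
glue two of them. Section~\ref{s:degrees} explains how to add vertices of
prescribed degrees to a tube. Section~\ref{s:caps} constructs the tubes from
which we start and contains the proof of Theorem~\ref{t:main}.

\section{Fans and their spheres}\label{s:fans}

In this section, we recall how blow-ups of toric threefolds act on their
triangulations. The material is standard, and we refer to~\cite{oda} for
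background on toric varieties.

By a \defi{sphere}, we always mean a simplicial complex homeomorphic to the
$2$-sphere. A sphere is \defi{toric} if it is the underlying complex of a
complete fan in~$\RR^3$, each of whose maximal cones is generated by a basis
of~$\ZZ^3$.

We use two kinds of stellar subdivision. \defi{Subdividing a triangle} creates a
vertex of degree~$3$ and increases the degree of each vertex of the triangle
by~$1$. \defi{Subdividing an edge} $uv$, which lies in the triangles $uvx$ and
$uvy$, creates a vertex of degree~$4$ and increases the degrees of $x$ and~$y$
by~$1$. No other degrees change. On a fan, these operations are realized by
adding the ray through the sum of the generators of the corresponding cone, and
so they are the blow-ups of an invariant point and an invariant curve,
respectively.

\begin{defn}\label{d:constructible}
A sphere is \defi{constructible} if it can be obtained from the boundary of a
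tetrahedron by successively subdividing triangles and edges.
\end{defn}

A constructible sphere therefore underlies the fan of an iterated blow-up
of~$\PP^3$, which is smooth and projective.

\begin{lem}\label{l:small}
Let $K$ be a sphere with at most $12$ vertices. If $K$ has exactly $12$
vertices, assume that one of them has degree at most~$4$. Then $K$ is
constructible.
\end{lem}

\begin{proof}
Since $\sum_v (6 - \deg v) = 12$, in either case $K$ has a vertex~$v$ of degree
$3$ or~$4$. We can assume that $K$ has at least $5$ vertices. If $v$ has
degree~$3$, then its neighbors do not span a triangle of~$K$, and we replace the
star of~$v$ by that triangle. If $v$ has degree~$4$, then the two diagonals of
its link cannot both be edges of~$K$, because they would cross in the
complementary disk. We replace the star of~$v$ by two triangles meeting along a
missing diagonal. In both cases, $K$ is a subdivision of a sphere with one fewer
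vertex, which is constructible by induction.
\end{proof}

\begin{ex}\label{ex:thirteen}
Let $uv$ be an edge of the icosahedron, lying in the triangles $uvx$ and $uvy$,
and let $K_{13}$ be the result of subdividing $uv$. Then $K_{13}$ has one vertex
of degree~$4$, two non-adjacent vertices $x$ and~$y$ of degree~$6$, and ten
vertices of degree~$5$. It is also obtained by first replacing $uv$ with the
edge~$xy$ and then subdividing~$xy$. After this replacement, $u$ has
degree~$4$, and so $K_{13}$ is constructible by Lemma~\ref{l:small}.
\end{ex}

For non-projective varieties, we need one more operation. It is a toric form of
Hironaka's construction, in which curves are blown up in an order depending on
the point, and it is among the operations used in~\cite{suyama}.

\begin{const}\label{con:twist}
Let $N$ be a vertex of a sphere~$K$, whose neighbors are $w_i$ for $i \in
\ZZ/d$, in either of the two cyclic orders. The \defi{twist} of~$K$ at~$N$ has
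$d$ new vertices~$w_i'$, and each triangle $N w_i w_{i+1}$ is replaced by the
three triangles
\begin{equation*}
w_i w_{i+1} w_i', \qquad w_{i+1} w_{i+1}' w_i', \qquad N w_i' w_{i+1}'.
\end{equation*}
Each $w_i'$ has degree~$5$, the degree of each $w_i$ increases by~$1$, and no
other degrees change.
\end{const}

\begin{lem}\label{l:twist}
A twist of a toric sphere is toric.
\end{lem}

\begin{proof}
We identify the vertices with the primitive generators of their rays and set
$w_i' = w_i + N$. The three cones replacing $N w_i w_{i+1}$ are obtained from it
by the stellar subdivision along $w_i'$, followed by that along $w_{i+1}'$, so
they are unimodular. The two cones containing the face $N w_i$ induce the same
subdivision of that face, and the faces $w_i w_{i+1}$ are not subdivided.
Therefore, the new cones fit together into a complete fan.
\end{proof}

\section{Tubes}\label{s:tubes}

This section introduces a way of keeping track of the degrees in a partially
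constructed sphere.

\begin{defn}\label{d:tube}
A \defi{tube} of \defi{width}~$d$ consists of a sphere~$K$, a vertex~$N$ of
degree~$d$, called the \defi{pole}, and a direction on each edge of the link
of~$N$. We call this link the \defi{front}. For any vertex $v \neq N$, the
\defi{target degree} of~$v$ is
\begin{equation*}
\tau(v) = \deg v + \#\{\text{edges of the front directed toward $v$}\}.
\end{equation*}
The \defi{type} of a tube is the multiset of those target degrees which are not
equal to~$6$. If $j$ edges of the front are directed one way around the cycle
and $d-j$ are directed the other way, then the \defi{class} of the tube is
$\min\{j, d-j\}$.
\end{defn}

The class is positive exactly when the front is not a directed cycle, in which
case the front has a source. If it has only one source, then it has only one
sink, and the class is the distance between the two along the front.

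\begin{const}\label{con:moves}
We define three \defi{moves} on tubes, all of which preserve the pole and the
width.
\begin{enumerate}
\item[(F)] To \defi{fire} a source~$w$ of the front, we subdivide the edge~$Nw$.
The new vertex~$w'$ replaces $w$ in the front, and we direct both of its front
edges toward~$w'$. Then $\tau(w') = 4 + 2 = 6$, and $\tau(w)$ is unchanged. Each
of the two neighbors~$x$ of~$w$ in the front gains~$1$ in degree and loses one
incoming edge, so $\tau(x)$ is unchanged as well. Thus, firing preserves the
type, and it also preserves the class. Note that it creates the two triangles
$w w' x$.
\item[(R)] We may \defi{reverse} a directed path in the front from $u$ to~$v$,
where $u \neq v$. This increases $\tau(u)$ by~$1$, decreases $\tau(v)$ by~$1$,
and changes no other target degree.
\item[(S)] We may \defi{subdivide} a triangle not containing~$N$, or an edge
neither of whose triangles contains~$N$. The front is unaffected, and the target
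degrees change in the same way as the degrees.
\end{enumerate}
\end{const}

\begin{lem}\label{l:normalize}
Let $u$ be a vertex in the front of a tube of positive class, and fire sources
other than~$u$ for as long as possible. This process terminates, and at the end
$u$ is the only source. If $u$ was a sink at the start, then every other vertex
of the front is replaced in the process, and so all vertices of the final front,
other than~$u$, have target degree~$6$.
\end{lem}

We refer to this process as \defi{normalizing at~$u$}.

\begin{proof}
We think of the front as a fixed cycle of $d$ positions. Once a position has
fired, both of its edges point toward it, and it cannot fire again until both of
its neighbors have. Since $u$ never fires, a position at distance~$j$ from~$u$
fires at most $j$ times, and the process terminates. The class is still
positive, so there is a source at the end, which can only be~$u$.

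Now suppose that $u$ was a sink, and that the set~$U$ of positions other
than~$u$ which never fire is non-empty. The final orientation is acyclic, so
some $v \in U$ has no incoming edge from~$U$. An edge between $v$ and a position
which has fired points away from~$v$. An edge between $v$ and~$u$ has never been
reversed, so it also points away from~$v$. Then $v$ is a source, which is a
contradiction.
\end{proof}

We write $B_d$ for the bipyramid over a $d$-cycle, with apexes $N$ and~$S$. We
only use $d = 4$ and $d = 6$, for which $B_d$ is constructible by
Lemma~\ref{l:small}.

\begin{defn}\label{d:standard}
A tube is \defi{standard} if it can be obtained by moves from a tube whose
sphere is $B_4$ or $B_6$ and whose pole is~$N$. It is \defi{twisted} if it can
be obtained by moves from a tube whose sphere is the twist of $B_6$ at~$N$ and
whose pole is~$N$.
\end{defn}

The sphere of a standard tube is constructible. The following proposition shows
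that target degrees can be turned into actual degrees.

\begin{prop}\label{p:gluing}
Let $T_1$ and $T_2$ be tubes of the same width and the same positive class, and
suppose that the sphere of~$T_2$ is constructible. If $T_1$ is standard
\textup(resp.\ twisted\textup), then there exist constructible \textup(resp.\
toric\textup) spheres, with arbitrarily many vertices, in which the multiset of
degrees other than~$6$ is the union of the types of $T_1$ and~$T_2$.
\end{prop}

\begin{proof}
In each tube, we fire any positive number of times and then normalize at the
last vertex created. This preserves the hypotheses and the types, and it lets us
make the number of vertices as large as we wish. By Lemma~\ref{l:normalize},
every vertex of either front now has target degree~$6$, and each front has a
single source and a single sink. Since the classes agree, we can identify the
two fronts so that the source of each is the sink of the other. Every edge then
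receives opposite directions from $T_1$ and~$T_2$.

Let $K_1$ and $K_2$ be the two spheres, and let $D_i$ be the disk formed by the
triangles of~$K_i$ which do not contain its pole~$N_i$. We write $K_1 \# K_2$
for the result of gluing $D_1$ and~$D_2$ along their boundaries. A vertex in the
interior of~$D_i$ has degree equal to its target degree. For a vertex~$w$ on the
common boundary, the edges to the two poles disappear and the two boundary edges
are shared. Moreover, $w$ has a total of two incoming edges in the two fronts.
Therefore, its degree is
\begin{equation*}
\deg_{K_1} w + \deg_{K_2} w - 4 = (6 + 6 - 2) - 4 = 6.
\end{equation*}
Thus, $K_1 \# K_2$ has the required degrees, and it remains to show that it is a
simplicial complex which is constructible or toric.

Reversals do not change the sphere of a tube. The moves~(S) alter only triangles
which do not contain the pole, whereas firing alters only triangles which do.
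Hence, we can postpone all the moves~(S) used in constructing~$K_1$ until after
the gluing. As they are subdivisions of triangles and edges, we may assume that
there are none.

Suppose that $K_1$ is obtained from $K_1'$ by firing~$w$, whose neighbors in the
front are $x$ and~$y$. Then $D_1$ consists of the disk~$D_1'$ of~$K_1'$ together
with the triangles $w w' x$ and $w w' y$. We can instead regard these two
triangles as attached to~$D_2$ along the path $x w' y$. The result is the disk
of the sphere~$K_2'$ obtained from~$K_2$ by subdividing the edge $N_2 w'$.
Therefore, $K_1 \# K_2 = K_1' \# K_2'$, where $K_2'$ is again constructible. By
induction, we can assume that $K_1$ is a bipyramid or a twisted bipyramid. In
the first case, $K_1 \# K_2$ is isomorphic to~$K_2$, with $S$ in place of~$N_2$.
In the second case, it is isomorphic to the twist of~$K_2$ at~$N_2$, formed with
the opposite cyclic order, and so it is toric by Lemma~\ref{l:twist}.
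\end{proof}

\section{Prescribing degrees}\label{s:degrees}

In this section, we show how to add any balanced collection of degrees to the
type of a tube. A vertex of degree $k \geq 7$ starts with target degree~$6$, and
it is kept in the front until it has been raised $k-6$ times. Creating a vertex
of degree $l \leq 5$ pays for $6-l$ of these raises, which may have to be shared
among several vertices. Accordingly, we give one procedure for each ordered
partition of $1$, $2$, and~$3$.

We say that a tube is \defi{ready at~$A$} if $A$ is the only source of the front
and all other vertices of the front have target degree~$6$.

\begin{const}\label{con:steps}
Consider a tube of width $4$ or~$6$ which is ready at~$A$. The first three steps
apply in any class.

\smallskip
\emph{Step $(1)$.} Choose a vertex~$x$ of the front other than $A$ and the sink,
and reverse the directed path from $A$ to~$x$. Then $\tau(A)$ increases by~$1$
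and $\tau(x) = 5$. The only source is now~$x$, and the new class is the distance
from $x$ to the sink.

\smallskip
\emph{Step $(2)$.} Reverse both directed paths from $A$ to the sink. Then
$\tau(A)$ increases by~$2$, the former sink has target degree~$4$, and $A$ is a
sink.

\smallskip
\emph{Step $(1,1)$.} Let $x$ be a neighbor of~$A$ in the front which is not the
sink. Fire $A$, creating~$A'$. Now $x$ is a source, and we fire it,
creating~$B$. The edge $A'x$ lies in the triangles $A A' x$ and $B A' x$, and we
subdivide it. This creates a vertex of degree~$4$ and increases $\tau(A)$ and
$\tau(B)$ by~$1$. The vertex~$B$ is a sink.

\smallskip
For the remaining steps, we assume that the class is~$2$. The front then
consists of a directed path $A \to x \to y$, where $y$ is the sink, and a second
directed path~$P$ from $A$ to~$y$.

\smallskip
\emph{Step $(3)$.} Reverse the edge $A \to x$ and the path~$P$. Now $x$ is a
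source, and we fire it, creating~$x'$. Then reverse the edge $A \to x'$. At this
point, $\tau(A)$ has increased by~$3$, while $x$, $x'$, and~$y$ have target
degree~$5$. Subdividing the triangle $x x' y$ restores all three to~$6$ and
creates a vertex of degree~$3$. The only source is now~$y$, and $A$ is the sink.

\smallskip
\emph{Steps $(2,1)$ and $(1,2)$.} Reverse the edge $A \to x$, fire~$x$,
creating~$x'$, and reverse the edge $y \to x'$. The front now has its original
directions, $\tau(A)$ and $\tau(y)$ have each increased by~$1$, and $x$ and~$x'$
have target degree~$5$. For Step~$(2,1)$, subdivide the triangle $x x' A$, and
for Step~$(1,2)$, subdivide the triangle $x x' y$. Either choice restores $x$
and~$x'$ to~$6$ and creates a vertex of degree~$3$. In total, $\tau(A)$ and
$\tau(y)$ increase by $2$ and~$1$ in the first case, and by $1$ and~$2$ in the
second. The vertex~$y$ is the sink.

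\smallskip
\emph{Step $(1,1,1)$.} Fire~$A$, creating~$A'$, and subdivide the triangle $A x
A'$. This creates a vertex of degree~$3$ and increases each of $\tau(A)$,
$\tau(x)$, and $\tau(A')$ by~$1$. The vertex~$A'$ is a sink.
\end{const}

We summarize the outcome of these steps as follows.

\begin{lem}\label{l:steps}
Let $(e_1, \ldots, e_t)$ be positive integers with sum $e \leq 3$. Then
Step~$(e_1, \ldots, e_t)$ increases the target degrees of distinct vertices
$A_1, \ldots, A_t$ by $e_1, \ldots, e_t$, where $A_1 = A$ and the others start
with target degree~$6$. Its only other effect on the type is to add one entry
equal to $6-e$. If $e \geq 2$, then it preserves the class and leaves $A_t$ as a
sink of the front. \qed
\end{lem}

\begin{prop}\label{p:middle}
Let $T$ be a tube. Let $k_1, \ldots, k_h \geq 7$ and $l_1, \ldots, l_r \in
\{3,4,5\}$ be integers such that
\begin{equation}\label{eq:balance}
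\sum_{i=1}^h (k_i - 6) = \epsilon + \sum_{j=1}^r (6 - l_j),
\end{equation}
where $\epsilon$ is $0$ or~$1$. If $\epsilon = 1$, suppose that the front of~$T$
has a sink of target degree~$7$. Let $m$ be the number of~$l_j$ equal to~$5$,
and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $T$ has width~$6$ and class~$2$;
\item[(b)] $T$ has width~$4$ and class~$2$, and $m \neq 1$;
\item[(c)] $T$ has width~$4$ and class~$1$, and $m \geq 1$.
\end{enumerate}
Then moves transform $T$ into a tube of class~$2$, whose type is obtained from
that of~$T$ by removing $\epsilon$ entries equal to~$7$ and adding all of the
$k_i$ and~$l_j$.
\end{prop}

\begin{proof}
We order the $l_j$ so that those equal to~$5$ come first. Let $s$ be the common
value in~(\ref{eq:balance}), and divide $\{1, \ldots, s\}$ into consecutive
intervals $I_1, \ldots, I_h$ of lengths $k_i - 6$. Likewise, divide
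$\{\epsilon+1, \ldots, s\}$ into consecutive intervals $J_1, \ldots, J_r$ of
lengths $6 - l_j$. We process $J_1, \ldots, J_r$ in order, and if $\epsilon =
1$, we consider the element~$1$ to have been processed already. To each
interval~$I_i$ with a processed element, we will assign a vertex~$H_i$ such that
$\tau(H_i) - 6$ is the number of processed elements of~$I_i$. If $\epsilon = 1$,
then $H_1$ is the given sink.

Suppose that $J_j$ is the next interval and that its first element lies
in~$I_i$. We first make the tube ready at~$H_i$. If no element of~$I_i$ has been
processed, then we fire any source and take $H_i$ to be the new vertex, which is
a sink of target degree~$6$. Otherwise, $H_i$ is either the given sink or the
last vertex~$A_t$ of the preceding step. By Lemma~\ref{l:steps}, it is then a
sink unless that step was Step~$(1)$. Whenever $H_i$ is a sink, normalizing
at~$H_i$ makes the tube ready, by Lemma~\ref{l:normalize}. After Step~$(1)$, the
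only vertex of the front other than~$H_i$ whose target degree is not~$6$ is the
source. That vertex is fired when we normalize at~$H_i$, and so the tube becomes
ready in this case too.

Now let $I_i, \ldots, I_{i+t-1}$ be the intervals which meet~$J_j$, and let
$e_1, \ldots, e_t$ be the sizes of the intersections. We apply Step~$(e_1,
\ldots, e_t)$ and let $H_i, \ldots, H_{i+t-1}$ be the vertices $A_1, \ldots,
A_t$. By Lemma~\ref{l:steps}, this maintains our condition on the vertices~$H_i$
and adds $l_j$ to the type. After the last interval, $\tau(H_i) = k_i$ for
all~$i$, and so the type is as stated.

It remains to arrange that the class is~$2$ after the first $m$ steps, which are
the instances of Step~$(1)$. The later steps are then all applicable, and they
preserve the class. In width~$6$ and class~$2$, there is a vertex other than the
source at distance~$2$ from the sink, so Step~$(1)$ can keep the class equal
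to~$2$. In width~$4$, Step~$(1)$ changes class~$2$ to class~$1$, and from
class~$1$ it leads to either $1$ or~$2$, as we choose. Thus, in cases (b)
and~(c), if $m$ is positive, we remain in class~$1$ until the $m$th step and use
that step to pass to class~$2$.
\end{proof}

\section{Caps}\label{s:caps}

In this section, we construct the small tubes which account for the
constant~$12$ in~(\ref{eq:euler}), and then we prove Theorem~\ref{t:main}. We
write types as strings, with exponents for repeated entries. For example, $3\,
5^3$ is the multiset $\{3,5,5,5\}$. By a \defi{cap}, we mean a tube of positive
class in which every target degree is at most~$6$, with the possible exception
of one sink of target degree~$7$.

\begin{lem}\label{l:caps-four}
There exist standard caps of width~$4$ with the following types and classes:
\begin{enumerate}
\item[(i)] types $4^2 5^2$, $\;3\, 5^3$, $\;3\, 4\, 5$, and $3\, 4^2 7$, in each
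of the classes $1$ and~$2$;
\item[(ii)] types $3^2$, $\;4^3$, $\;3^2 5\, 7$, and $4^3 5\, 7$, in class~$2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w_0, w_1, w_2, w_3$ be the front of~$B_4$. We direct it so that $w_0$ is
the only source and the sink is either $w_3$, for class~$1$, or $w_2$, for
class~$2$. Let $x$ be whichever of $w_2$ and~$w_3$ is not the sink. Then
\begin{equation*}
\tau(S) = \tau(w_0) = 4, \qquad \tau(w_1) = \tau(x) = 5,
\end{equation*}
and the sink has target degree~$6$, so the type is $4^2 5^2$.

Subdividing the triangle $S w_0 w_1$, with new vertex~$z$, gives type $3\, 5^3$,
where the vertices of target degree~$5$ are $S$, $w_0$, and~$x$. If we then
subdivide $z S w_0$, we get type $3\, 4\, 5$, with $\tau(x) = 5$. Next, we
normalize at~$x$ and carry out the moves of Step~$(1,1)$ with $A = x$. These
moves require only that $x$ be the sole source. They raise $\tau(x)$ to~$6$ and
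create a vertex of degree~$4$ and a sink of target degree~$7$, giving type $3\,
4^2 7$. None of this changes the class, which proves~(i).

For~(ii), we start from the cap of type $4^2 5^2$ and class~$2$, so that $x =
w_3$. Subdividing both $S w_0 w_1$ and $S w_0 w_3$ gives type~$3^2$. Subdividing
the edge $S w_0$ instead gives type~$4^3$. Normalizing at~$x$ and carrying out
Step~$(1,1)$, as above, gives type $4^3 5\, 7$. Finally, in the cap of type $3\,
5^3$ and class~$2$, we fire~$w_0$, creating the sink~$w_0'$, and subdivide $w_0
w_0' w_3$. This raises $w_0$ and~$w_3$ to~$6$ and $w_0'$ to~$7$, giving type
$3^2 5\, 7$.
\end{proof}

\begin{lem}\label{l:caps-six}
There exist the following caps of width~$6$ and class~$2$:
\begin{enumerate}
\item[(i)] standard caps of types $4\, 5^4$, $\;4^2 5^2$, and $3\, 5^3$;
\item[(ii)] a cap of type $5^6$ whose sphere is constructible;
\item[(iii)] a twisted cap of type $5^7 7$.
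\end{enumerate}
\end{lem}

\begin{proof}
Let $w_0, \ldots, w_5$ be the front of~$B_6$. Directing it with the single
source~$w_0$ and the sink~$w_2$ gives type $4\, 5^4$. Subdividing the edge $S
w_0$ then raises $w_1$ and~$w_5$ to~$6$ and gives type $4^2 5^2$.

For type $3\, 5^3$, we instead direct the front with the single source~$w_0$ and
the sink~$w_3$, and fire~$w_0$, creating~$w_0'$. The directed edges are now
\begin{equation*}
w_1 \to w_0', \qquad w_1 \to w_2 \to w_3, \qquad
w_5 \to w_4 \to w_3, \qquad w_5 \to w_0'.
\end{equation*}
We reverse the last of these. Then $w_1$ is the only source and $w_3$ is the
sink, so the class is~$2$. We have $\tau(w_0) = 4$, and the vertices of target
degree~$5$ are $w_0'$, $w_1$, $w_2$, and~$w_4$. Subdividing the triangle $w_0
w_0' w_1$ gives type $3\, 5^3$, which proves~(i).

For~(ii), we use the sphere~$K_{13}$ of Example~\ref{ex:thirteen}, with one of
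its vertices of degree~$6$ as the pole. The front consists of the vertex of
degree~$4$ and five vertices of degree~$5$, and five more vertices of degree~$5$
lie off the front. We direct the front so that the vertex of degree~$4$ is the
only sink and the source is at distance~$2$ from it. The source has target
degree~$5$ and the rest of the front has target degree~$6$, so the type
is~$5^6$.

For~(iii), we use the twist of~$B_6$ at~$N$, in which the front $w_0', \ldots,
w_5'$ and the six vertices $w_0, \ldots, w_5$ all have degree~$5$. We direct the
front with the single source~$w_2'$ and the sink~$w_0'$. These two vertices have
target degrees $5$ and~$7$, and the rest of the front has target degree~$6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Delaunay's theorem states that the sphere of a smooth projective toric threefold
has a vertex of degree $3$ or~$4$ \cite{delaunay}, which is the ``only if''
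direction of~(ii). It therefore suffices to find arbitrarily large spheres with
$p_k$ vertices of degree~$k$ for all $k \neq 6$, which are constructible if $p_3
+ p_4 > 0$ and toric otherwise. We write $s = \sum_{k \geq 7} (k-6) p_k$.

We first dispose of the case $p_3 = p_4 = s = 0$. Here, twisting $B_6$ at~$N$
any positive number of times gives a sphere with twelve vertices of degree~$5$
and all others of degree~$6$, and it is toric by Lemma~\ref{l:twist}.

In every other case, we will choose two caps $T_1$ and~$T_2$ of the same width.
The cap~$T_1$ will be standard if $p_3 + p_4 > 0$ and twisted otherwise. The
cap~$T_2$ will have class~$2$, a constructible sphere, and no $7$ in its type.
For $l = 3, 4, 5$, the two types together will contain at most $p_l$ entries
equal to~$l$. We set $\epsilon = 1$ if the type of~$T_1$ contains a~$7$ and
$\epsilon = 0$ otherwise. Let $l_1, \ldots, l_r$ be the prescribed degrees less
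than~$6$ which are not used by the caps, and let $k_1, \ldots, k_h$ be all of the
prescribed degrees greater than~$6$. In each type from Lemmas~\ref{l:caps-four}
and~\ref{l:caps-six}, the sum of $6 - l$ over all entries~$l$ is~$6$, and so
(\ref{eq:euler}) implies~(\ref{eq:balance}). Provided that one of the conditions
(a), (b), or~(c) holds, we can apply Proposition~\ref{p:middle} to~$T_1$ and
then glue the result to~$T_2$ by Proposition~\ref{p:gluing}, which produces the
required spheres. It remains to choose the caps.

Suppose first that $\lfloor p_3/2 \rfloor + \lfloor p_4/3 \rfloor \geq 2$. Then
we can choose $T_1$ and~$T_2$ of width~$4$ and class~$2$, each of type $3^2$
or~$4^3$. With this choice, $m = p_5$, and so (b) holds unless $p_5 = 1$. If
$p_5 = 1$, then we replace $T_1$ by the cap of type $3^2 5\, 7$ or $4^3 5\, 7$,
respectively. Then $m = 0$, and (b) holds again.

There are $18$ remaining pairs $(p_3, p_4)$, for which we choose the caps as
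follows:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccc|ccc|ccc}
\multicolumn{6}{c|}{width $4$} & \multicolumn{3}{c}{width $6$} \\
$(p_3,p_4)$ & $T_1$ & $T_2$ & $(p_3,p_4)$ & $T_1$ & $T_2$ &
$(p_3,p_4)$ & $T_1$ & $T_2$ \\ \hline
$(3,2)$ & $3\,4^2 7$ & $3^2$ & $(1,5)$ & $3\,4^2 7$ & $4^3$ &
$(1,1)$ & $3\,5^3$ & $4\,5^4$ \\
$(3,1)$ & $3\,4\,5$ & $3^2$ & $(1,4)$ & $3\,4\,5$ & $4^3$ &
$(1,0)$ & $3\,5^3$ & $5^6$ \\
$(3,0)$ & $3\,5^3$ & $3^2$ & $(1,3)$ & $3\,5^3$ & $4^3$ &
$(0,3)$ & $4^2 5^2$ & $4\,5^4$ \\
$(2,2)$ & $4^2 5^2$ & $3^2$ & $(1,2)$ & $3\,5^3$ & $4^2 5^2$ &
$(0,2)$ & $4\,5^4$ & $4\,5^4$ \\
$(2,1)$ & $3\,4\,5$ & $3\,5^3$ & $(0,5)$ & $4^2 5^2$ & $4^3$ &
$(0,1)$ & $4\,5^4$ & $5^6$ \\
$(2,0)$ & $3\,5^3$ & $3\,5^3$ & $(0,4)$ & $4^2 5^2$ & $4^2 5^2$ &
$(0,0)$ & $5^7 7$ & $5^6$
\end{tabular}
\end{center}
In each case, the caps contain exactly $p_3$ entries equal to~$3$ and $p_4$
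entries equal to~$4$. For $(3,2)$ and $(1,5)$, they contain no~$5$. For $(0,0)$,
they contain thirteen, and $p_5 = 12 + s \geq 13$ because we have already
treated $s = 0$. In the other cases, they contain $12 - 3p_3 - 2p_4 = p_5 - s$
entries equal to~$5$. Thus, the caps never use more than the prescribed degrees.
In width~$6$, condition~(a) holds. In width~$4$, the type of~$T_1$ is one of
those in Lemma~\ref{l:caps-four}(i), so we are free to choose its class. We take
class~$1$ if $m = 1$ and class~$2$ otherwise, and then (c) or~(b) holds.
\end{proof}

\begin{ex}\label{ex:one-quadrilateral}
For any $k \geq 7$, take $p_4 = p_k = 1$ and $p_5 = k + 4$, with the other
prescribed numbers equal to zero. The proof starts from the cap of type $4\,
5^4$, applies Step~$(1)$ to the same vertex $k - 6$ times, and glues the result
to the cap of type~$5^6$. We obtain a Delzant polytope with one $k$-gon and one
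quadrilateral, all of whose other faces are pentagons and hexagons. In
particular, the single small face guaranteed by Delaunay's theorem may be the
only one, no matter how large the other faces are.
\end{ex}

\begin{rmk}\label{r:flop}
When $p_3 = p_4 = 0$, the threefold in Theorem~\ref{t:main}(i) can be chosen to
differ from a projective one by a single flop. Indeed, $T_1$ involves no
moves~(S) in this case, so the proof of Proposition~\ref{p:gluing} exhibits the
sphere as one twist of a constructible sphere, and for $s = 0$ we can twist
$B_6$ only once. In the notation of Construction~\ref{con:twist}, subdividing
the edges $N w_0, \ldots, N w_{d-1}$ in that order gives a constructible sphere.
It differs from the twist only in having the edge $w_0' w_{d-1}$ in place of
$w_{d-1}' w_0$. Since $w_0' + w_{d-1} = w_{d-1}' + w_0$, exchanging these two
edges is the flop of a curve with normal bundle $\mathcal O(-1)^{\oplus 2}$.
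\end{rmk}

\end{document}
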